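# Chiral spectra of Kelvin-wave turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 4-wave kinetic equation of L'vov and Nazarenko (LN) describes weak Kelvin waves on a vortex whose line tension depends on direction. We prove that its mirror-symmetric spectrum $E\propto k^{-5/3}$ is structurally unstable: any injection of momentum produces a polarization that grows in proportion to $k$ along the cascade. We then find all local solutions $n=A_\pm|k|^{-x}$ without assuming mirror symmetry. Besides the LN spectrum there are exactly three mirror pairs. One pair carries energy to small scales with the same exponent $-5/3$, but is 96% polarized and has Kolmogorov constant $1.45$ instead of $0.304$. The others, $E\propto k^{-4/3}$ and $E\propto k^{-1}$, carry momentum and a third invariant of the equation.

**1. *Introduction*.** Near zero temperature, superfluid turbulence loses its energy through Kelvin waves (KWs), which carry it along the vortex lines to scales where sound is emitted [1]. A KW is a helix. The sign of its wavenumber fixes both its handedness and its direction of travel.

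Kozik and Svistunov obtained the spectrum $E\propto k^{-7/5}$ from 6-wave scattering [2]. Laurie *et al.* found that cascade to be nonlocal [3]. L'vov and Nazarenko then derived a 4-wave kinetic equation (KE) of $1\leftrightarrow3$ type and its local solution $E\propto k^{-5/3}$ [4]. Boué *et al.* computed its constant, $C_{\rm LN}\approx0.304$, and concluded that it is the only scale-invariant cascade solution [5].

The LN mechanism requires that tilting the vortex is not a symmetry [6]. Kozik and Svistunov recently traced the broken symmetry in [3] to the core cutoff, and showed that the 6-wave cascade is local in an exactly isotropic fluid [7]. They also noted that even a slight violation of the symmetry can dominate the energy transfer. The 4-wave theory thus belongs to anisotropic vortices, and for these the accepted answer remains that of [4,5].

That answer assumes equal populations of right- and left-handed waves, $n_k=n_{-k}$. In this Letter we remove the assumption. We first obtain the 4-wave vertex directly from the equation of motion, for any local line energy and any tilt. We then prove that the cascade amplifies an imbalance between the two populations, and find the polarized spectra exactly.

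The stability analysis uses the Mellin function of Balk and Zakharov. Structural instability through a momentum flux is known in other wave systems [8,9], and the role of sign-indefinite invariants in cascades was stressed in [10].

**2. *General background on 4-wave KW turbulence*.** Let $X(z,t)$, $Y(z,t)$ be the transverse displacements of the vortex, $\kappa$ its circulation, and $a=\sqrt\kappa\,(X+iY)$. For a local, direction-dependent line energy,

$$i\,\partial_ta=\delta H/\delta a^*,\qquad H=\int h(a',a'^*)\,dz. \tag{1}$$

Let $\psi$ be the deviation of $a'$ from a constant slope, which need not be small, and put $h_{mn}=\partial_\psi^m\partial_{\psi^*}^nh$ at $\psi=0$. We assume that the Hessian of $h$ is positive definite. An area-preserving linear map of $(X,Y)$, which is canonical, then makes $h_{20}=0$. With $\beta=h_{11}$,

$$i\psi_t=-\partial_z^2\big[\beta\psi+\tfrac12h_{21}\psi^2+h_{12}|\psi|^2+\tfrac12h_{03}\psi^{*2}+\tfrac16h_{31}\psi^3+\dots\big]. \tag{2}$$

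The frequency is $\omega_k=\beta k^2$, so the 3-wave and $2\leftrightarrow2$ resonances are trivial. The $1\leftrightarrow3$ resonances are

$$k_0=k_1+k_2+k_3,\qquad k_1k_2+k_2k_3+k_3k_1=0. \tag{3}$$

Take three linear waves $\psi_1,\psi_2,\psi_3$. At second order, $\psi_j\psi_l$ appears in $\psi$ and in $\psi^*$ with the respective coefficients

$$-\frac{h_{21}}{2\beta}\,\frac{(k_j+k_l)^2}{k_jk_l},\qquad -\frac{h_{30}}{2\beta}\,\frac{(k_j+k_l)^2}{k_j^2+k_jk_l+k_l^2}.$$

On (3), the first wavenumber fraction sums to 3 over the three pairs. The second equals $(k_j+k_l)/k_0$ and sums to 2. Collecting $\psi_1\psi_2\psi_3$ in (2) gives the resonant amplitude $|\mathcal Vk_0k_1k_2k_3|$, where

$$\mathcal V=h_{31}-\frac{3h_{21}^2}{2\beta}-\frac{h_{12}h_{30}}{\beta}. \tag{4}$$

The wavenumber dependence is therefore that of LN for every $h$.

For an isotropic tension at any tilt, the terms of orders two to four in $h$ are those of $\beta|\psi|^2/(1+c\psi+c\psi^*)+c'|\psi|^4$, with real $c,c'$. Then $\mathcal V=0$, in agreement with [6,7]. For generic $h$ we have $\mathcal V\ne0$.

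We adopt the standard weak-turbulence closure [8]. For any test function $\varphi$ it gives

$$\frac d{dt}\int\varphi\,n\,dk=\frac\pi3|\mathcal V|^2\int R\,(\varphi_0-\varphi_1-\varphi_2-\varphi_3)\,\delta(\Delta k)\,\delta(\Delta\omega)\,d^4k,$$

$$R=(k_0k_1k_2k_3)^2\,n_0n_1n_2n_3\,\big(n_0^{-1}-n_1^{-1}-n_2^{-1}-n_3^{-1}\big). \tag{5}$$

Here $\Delta k$ and $\Delta\omega$ are the mismatches of the resonance. All results below are statements about this KE.

The model of [3,4] has $h=\beta|a'|^2-|a'|^6/48\pi\kappa$ and $\beta=\Lambda\kappa/4\pi$, with $\Lambda$ the core logarithm. At a small complex tilt $\alpha$, Eq. (4) gives $\mathcal V=-3\alpha^{*2}/8\pi$. A Gaussian average with $\Psi=2\overline{|\alpha|^2}$ gives $|\mathcal V|^2=9\Psi^2/128\pi^2$, and (5) becomes exactly the KE of [4,5].

**3. *Resonant quartets and a third invariant*.** Let $k_0>0$. By (3), $k_1,k_2,k_3$ cannot all be positive. If two were negative, the third would exceed $k_0$ and violate energy conservation. So exactly one is negative, and the KE conserves

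$$\boxed{\ \mathcal Q=\int\operatorname{sgn}(k)\,n_k\,dk\ } \tag{6}$$

in addition to energy and momentum. This is the excess of right-handed over left-handed wave action. Merging of waves reduces the total action but leaves the excess unchanged, which suggests that a direct cascade amplifies polarization.

Call the negative wavenumber $k_3=-k$. Then (3) reads $(k_1-k)(k_2-k)=k^2$. All quartets are therefore $\pm k\,(q_0,q_1,q_2,-1)$ with

$$q_{1,2}=1+e^{\pm\theta},\qquad p\equiv q_1+q_2=q_1q_2\ge4,\qquad q_0=p-1.$$

The resonant measure is $dk\,d\theta/2\beta$. Restricting to $\theta>0$ and counting the six orderings, we obtain for $k>0$

$$\partial_tn_{\pm k}=\gamma\int_0^\infty\! d\theta\left[\frac{R_\pm(k/q_0)}{q_0}-\frac{R_\pm(k/q_1)}{q_1}-\frac{R_\pm(k/q_2)}{q_2}-R_\mp(k)\right]. \tag{7}$$

Here $\gamma=\pi|\mathcal V|^2/\beta$, and $R_\pm(k)$ is $R$ on the quartet $\pm k(q_0,q_1,q_2,-1)$.

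Define
$$g_\lambda=q_0^\lambda-q_1^\lambda-q_2^\lambda,\qquad g'_\lambda=\partial_\lambda g_\lambda.$$
The three conservation laws are $g_0=g_1=-1$ and $g_2=1$. We need two further properties.

- *Signs.* Since $q_0^2=q_1^2+q_2^2+1$, the sign of $g_\lambda-1$ is that of $\lambda-2$. Since $q_0+1=q_1+q_2$ and $1<q_{1,2}<q_0$, convexity shows that the sign of $g_\lambda+1$ is that of $\lambda(\lambda-1)$.

- *Monotonicity.* We have $dq_{1,2}/dp=\pm e^{\pm\theta}/(q_1-q_2)$ and $q_0-q_{1,2}=e^{\mp\theta}$. Hence, for smooth $F$, the $p$-derivative of $F(q_0)-F(q_1)-F(q_2)$ is the second divided difference of $F'$ at $q_0,q_1,q_2$. Thus
$$\frac d{dp}\big[F(q_0)-F(q_1)-F(q_2)\big]=\tfrac12F'''(\zeta)\quad\text{for some }\zeta\in[q_2,q_0]. \tag{8}$$
In particular, $dg_\lambda/dp$ has the sign of $\lambda(\lambda-1)(\lambda-2)$.

For a power law $n_{\pm k}=A_\pm k^{-x}$ we have $R_\pm=k^{8-3x}w\rho_\pm$, where

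$$w=[p(p-1)]^{2-x},\qquad \rho_\pm=A_\pm^2(A_\mp g_x-A_\pm).$$

With $m=3x-9$, Eq. (7) becomes

$$\partial_tn_{\pm k}=\gamma k^{8-3x}\int_0^\infty w\,(g_m\rho_\pm-\rho_\mp)\,d\theta. \tag{9}$$

This converges for $2<x<9/2$ (Sec. 6). For $A_+=A_-=A$ the integrand is $A^3w(g_m-1)(g_x-1)$, which has one sign unless $m=2$. This gives the LN spectrum, $x=11/3$.

**4. *Instability of the LN spectrum*.** Put $x=11/3$ and $n_{\pm k}=Ak^{-x}[1\pm u(k,t)]$, so that $u$ is the polarization. Add to the KE a weak source $f$ that is odd, smooth and compactly supported away from $k=0$. It injects momentum at the rate $\Pi=\int kf\,dk$.

Let $D=g_x-1$. By (8), $D\ge3^x-2^{x+1}-1>29$. For $u=k^s$, linearization gives $\delta R_\pm=\mp A^3k^{s-3}w\,\mathcal A(s)$, where

$$\mathcal A(s)=g_{x+s}+1-D\,(q_0^s+q_1^s+q_2^s-1).$$

The linearized KE is therefore

$$\frac{\partial_tu}{\gamma A^2k^{2/3}}=-M(k\partial_k)\,u+\frac{k^3f}{\gamma A^3},\qquad M(s)=\int_0^\infty w\,\mathcal A(s)\,(g_{2-s}+1)\,d\theta. \tag{10}$$

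At large $p$ we have $\mathcal A=O(p^{5/3+\operatorname{Re}s}+p^{2/3})$ and $g_{2-s}+1=O(p^{-\operatorname{Re}s}+p^{-1})$. So $M$ is analytic for $|\operatorname{Re}s|<8/3$.

On the whole half-line, (10) has several steady solutions. To select the one that is actually reached, we pose it on a finite inertial interval $k_-<k<k_+$, with $u=0$ outside.

*On every such interval, (10) has a unique steady solution, and all solutions relax to it. As $k_-\to0$ and $k_+\to\infty$, it converges locally uniformly to a function that satisfies*

$$\boxed{\ u(k)=\frac{\Pi\,k}{2\gamma A^3M'(1)}+O(k^{1-\delta})\quad(k\to\infty),\qquad M'(1)>0,\quad\delta>0.\ } \tag{11}$$

To prove this, note first that $M(1)=0$ by momentum conservation, and that $M'(1)=-\int w\mathcal A(1)g_1'\,d\theta$. Convexity of $q\ln q$ gives $g_1'>0$.

Next apply $1-v^{8/3}\le\frac85(1-v^{5/3})$ at $v=q_1/q_0,\ q_2/q_0,\ 1/q_0$, and sum with weights $v^2$. This gives $g_{x+1}-1\le\frac85q_0D$, so that
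$$\mathcal A(1)=g_{x+1}+1-2q_0D\le2-\tfrac25q_0D<0.$$
Hence $M'(1)>0$.

The main step, proved in the Appendix, is

$$\operatorname{Re}M(1+i\xi)>0\qquad\text{for all real }\xi\ne0. \tag{12}$$

The Appendix also derives two consequences. For some $\delta>0$, the only zero of $M$ in $|\operatorname{Re}s-1|\le\delta$ is $s=1$. On the line $\sigma=1+\delta$,

$$c(1+|\xi|)^{7/6}\le\operatorname{Re}M(\sigma+i\xi)\le|M(\sigma+i\xi)|\le C(1+|\xi|)^{7/6},\qquad c>0. \tag{13}$$

Set $y=\ln k$ and $v=k^{-\sigma}u$. By (13), $M(\sigma+\partial_y)$ defines a bounded coercive form on the Sobolev space $H^{7/12}(\mathbb R)$. The Lax–Milgram lemma gives a unique steady solution among the functions of this space that vanish outside the interval.

All power weights are equivalent on a finite interval, so this solution does not depend on our choice of $\sigma$. Coercivity also makes $\int k^{-2/3}v^2dy$ decay exponentially for the difference of two time-dependent solutions.

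As the interval grows, Céa's lemma gives convergence in $H^{7/12}$ to the solution on the whole line. The convergence of $v$ is uniform because $7/12>1/2$. The limit is

$$u=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}\frac{\Phi(s)k^s}{M(s)}\,ds,\qquad \Phi(s)=\frac1{\gamma A^3}\int_0^\infty k^{2-s}f\,dk.$$

Moving the contour to $\operatorname{Re}s=1-\delta$ crosses only the pole at $s=1$, where $\Phi(1)=\Pi/2\gamma A^3$. This proves (11).

The energy flux is $\varepsilon\sim\beta\gamma A^3$, so (11) says that $u\sim\beta\Pi k/\varepsilon$. Forcing at $k_f$ with a relative imbalance $\chi$ therefore leaves the LN spectrum weakly perturbed only for $k\ll k_f/\chi$.

**5. *Chiral spectra*.** We now drop the assumption of small polarization. Write $\langle\cdot\rangle=Z^{-1}\int_0^\infty(\cdot)\,w\,d\theta$ with $Z=\int_0^\infty w\,d\theta$, and let Cov be the corresponding covariance. Put $\eta=A_+/A_-+A_-/A_+$.

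*For $2<x<9/2$, the stationary solutions $n_{\pm k}=A_\pm k^{-x}$ with $A_\pm\ge0$ and $A_+\ne A_-$ are exactly*

$$\boxed{\begin{array}{llll}x=11/3,&E\propto k^{-5/3},&\eta=\langle g_x\rangle-1&\text{(energy flux)},\\ x=10/3,&E\propto k^{-4/3},&\eta=\langle g_x\rangle+1&\text{(momentum flux)},\\ x=3,&E\propto k^{-1},&\eta=\langle g_x\rangle+1&\text{(flux of }\mathcal Q).\end{array}} \tag{14}$$

Here $E=\omega_k(n_k+n_{-k})$. Each line describes two mirror-image spectra of arbitrary overall amplitude.

If one amplitude vanishes, (9) shows that the missing waves are created, so both amplitudes must be positive. Then

$$\rho_+\pm\rho_-=A_+A_-(A_+\pm A_-)(g_x-\eta\pm1).$$

By (9), stationarity is equivalent to the two conditions $\langle(g_m\mp1)(g_x-\eta\pm1)\rangle=0$. Their difference and sum give

$$\eta=\langle g_x\rangle-\langle g_m\rangle,\qquad \operatorname{Cov}(g_m,g_x)=1-\langle g_m\rangle^2. \tag{15}$$

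By (8), $g_x$ increases with $p$, and $g_m$ is monotone. Chebyshev's covariance inequality shows that the covariance has the sign of $m(m-1)(m-2)$. By the sign rules of Sec. 3, $1-\langle g_m\rangle^2$ has the opposite sign.

The second equation in (15) therefore holds exactly when $m=0,1,2$. In these cases $g_x\ge3^x-2^{x+1}\ge11$. So $\eta>2$, and the first equation gives two reciprocal positive ratios $A_+/A_-$. This proves (14).

To find the fluxes, take for $\varphi$ in (5) the invariant restricted to wavenumbers above a given modulus. The $k$-integration produces the factor $g'_m$. The fluxes toward large $|k|$ are

$$\varepsilon=\beta\gamma Z\langle g_2'(\rho_++\rho_-)\rangle,\qquad \Pi_m=\gamma Z\langle g_m'(\rho_+-\rho_-)\rangle,$$

where $m=1$ refers to momentum and $m=0$ to $\mathcal Q$. On the respective spectra (14),

$$\begin{aligned}\varepsilon&=\beta\gamma ZA_+A_-(A_++A_-)\big[\operatorname{Cov}(g_2',g_x)+2\langle g_2'\rangle\big],\\ \Pi_m&=\gamma ZA_+A_-(A_+-A_-)\big[\operatorname{Cov}(g_m',g_x)-2\langle g_m'\rangle\big].\end{aligned} \tag{16}$$

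Apply (8) to $F=q^m\ln q$. The function $g_2'$ increases from $9\ln3-8\ln2>0$. The function $g_1'$ is positive and decreasing. The function $g_0'=\ln(1-1/p)$ is negative and increasing. In each bracket of (16), the two terms thus have the same sign.

It follows that **the chiral $k^{-5/3}$ spectrum is a direct energy cascade**, and that the $k^{-4/3}$ spectrum carries the dominant momentum to large scales. The $k^{-1}$ spectrum carries the excess action to small scales, where absorbing it would cost a large energy, so we regard it as formal. Its integrals are elementary and give $\eta=3\langle p\rangle=6\pi/(2\pi-3\sqrt3)$.

The three $k^{-5/3}$ spectra are simply related. Put $G=\langle g_{11/3}\rangle>30$, $N=A_++A_-$ and $\mathcal P=(A_+-A_-)/N$. For initial data $A_\pm k^{-11/3}$, Eq. (9) gives exactly, at the initial instant, $\partial_tE=0$ and

$$\partial_t\mathcal P=\tfrac12\gamma ZN^2(G+1)\,k^{2/3}\,\mathcal P(\mathcal P_*^2-\mathcal P^2),\qquad \mathcal P_*^2=\frac{G-3}{G+1}. \tag{17}$$

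Collisions push the polarization away from the LN value $0$ and toward the chiral values $\pm\mathcal P_*$.

Write $E=C\beta\,\varepsilon^{1/3}|\mathcal V|^{-2/3}k^{-5/3}$. The flux formula gives

$$C_{\rm sym}^{-3}=\frac{\pi Z}4\langle g_2'(g_x-1)\rangle,\qquad C_{\rm ch}^{-3}=\pi Z\,\frac{\operatorname{Cov}(g_2',g_x)+2\langle g_2'\rangle}{G+1}. \tag{18}$$

The integrands are even in $\theta$ and analytic for $|\operatorname{Im}\theta|<2\pi/3$. The trapezoidal rule therefore converges exponentially, and the nodes $\theta=j\ln2$ suffice for an evaluation by hand. These approximate values are not used in any proof.

| $j$ | normalized weight | $g_{11/3}$ | $g_2'$ |
|---|---|---|---|
| 0 | 0.3674 | 30.76 | 4.342 |
| 1 | 0.4670 | 38.25 | 4.546 |
| 2 | 0.1374 | 69.33 | 5.120 |
| 3 | 0.02448 | 162.1 | 5.978 |
| 4 | $3.287\cdot10^{-3}$ | 438.8 | 7.032 |
| 5 | $3.80\cdot10^{-4}$ | 1284 | 8.215 |
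| 6 | $4.08\cdot10^{-5}$ | 3913 | 9.48 |
| 7 | $4.21\cdot10^{-6}$ | 12170 | 10.80 |
| 8 | $4.25\cdot10^{-7}$ | 38240 | 12.14 |

Adding the nearly geometric tails gives $Z\approx0.0150$, $G\approx44.8$, $\langle g_2'\rangle\approx4.595$ and $\operatorname{Cov}(g_2',g_x)\approx13.3$. Hence $C_{\rm sym}\approx0.734$ and $C_{\rm ch}\approx3.51$.

In the normalization of [4,5], the first value becomes $0.304$, which reproduces the constant of Boué *et al.* The second gives

$$\boxed{\begin{gathered}E_{\rm ch}\approx1.45\,\frac{\Lambda\kappa\,\varepsilon^{1/3}}{\Psi^{2/3}k^{5/3}},\qquad \Big(\frac{n_k}{n_{-k}}\Big)^{\pm1}\approx43.8,\qquad \mathcal P_*\approx0.955.\\ \text{Chiral }(1\leftrightarrow3)\text{ energy spectrum.}\end{gathered}} \tag{19}$$

**6. *Locality of the chiral spectra*.** Take a smooth $\varphi$ with compact support away from $k=0$. Widely separated scales correspond to $p\to\infty$. There $d\theta\simeq dp/p$, $w\simeq p^{4-2x}$, and $g_x\simeq xp^{x-2}$ for $x>2$. Hence $R_\pm=O(k^{8-3x}p^{2-x})$ for any $A_\pm$.

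In the infrared region, waves 0 and 1 lie in the support of $\varphi$, so that $k\sim1/p$. They have the same handedness, and $q_0/q_1=1+O(p^{-2})$. Thus $\varphi_0-\varphi_1=O(p^{-2})$, with no use of mirror symmetry. The contribution is bounded by a multiple of $\int p^{2x-9}dp/p$.

In the ultraviolet region, wave 2 or 3 lies in the support, so that $k\sim1$. The bound is $\int p^{2-x}dp/p$.

The collision integral (5) thus converges absolutely for $2<x<9/2$, the window found in [4] for symmetric spectra. All the spectra (14) are local.

**7. *Conclusions*.**

- The LN form of the 4-wave vertex holds for every local line energy and every tilt, with strength (4). The resulting KE has the extra invariant (6).

- The LN spectrum is structurally unstable. It survives exactly symmetric forcing, but the momentum input that it tolerates tends to zero as the inertial interval grows.

- The uniqueness found in [5] holds only among mirror-symmetric spectra. The energy cascade has two further exact states, (19). At equal flux they hold about 4.8 times more energy. At equal spectral level they transmit about 110 times less flux.

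- These states have the LN exponent, so a fitted slope cannot detect them. A test should use imbalanced forcing and record $n_k$ and $n_{-k}$ separately.

- We have not proved that the chiral spectra are stable, or that the growth (11) saturates on them. Equation (17) supports this, but it gives only the initial tendency.

- The results do not apply to an exactly isotropic vortex, for which $\mathcal V=0$ [7]. Power counting indicates, however, that on the $k^{-7/5}$ spectrum the ratio of 4-wave to 6-wave transfer grows as $|\mathcal V|^2k^{4/5}$. Any $\mathcal V\ne0$ should therefore matter in a sufficiently long cascade.

---

## *Appendix: Proof of positivity of the Mellin function*

Throughout, $x=11/3$. We write $\operatorname{Re}M(1+i\xi)$ as an integral of $1-\cos\xi y$ against an explicit density. We then show that the positive part of this density outweighs the negative part.

***a. The density.*** Let $(\kappa_j)=(q_0,q_1,q_2,-1)$, $(\tau_j)=(1,-1,-1,-1)$, $a_j=|\kappa_j|^x$ and $y_j=\ln|\kappa_j|$. At $s=1+i\xi$,

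$$\mathcal A=\sum_j\kappa_j(\tau_ja_j-D)e^{i\xi y_j},\qquad g_{2-s}+1=\sum_j\tau_j\kappa_je^{-i\xi y_j}.$$

Their product vanishes at $\xi=0$. Its real part is therefore $\sum_{j<l}c_{jl}[1-\cos\xi(y_j-y_l)]$, where

$$c_{0l}=\kappa_0\kappa_l(a_0+a_l),\qquad c_{jl}=-\kappa_j\kappa_l(2D+a_j+a_l)\quad(j,l\ge1).$$

In each term we change variable from $\theta$ to $y=|y_j-y_l|=\ln K$. The pairs $(0,1)$ and $(0,2)$ combine into one integral over all real $\theta$, and so do $(1,3)$ and $(2,3)$.

| pairs | $K$ | $dy/d\theta$ | $wc_{jl}\,d\theta/dy$ |
|---|---|---|---|
| $(0,1),(0,2)$ | $q_0/q_2$ | $\sqrt{(K-1)(K+3)}/(Kq_2)$ | $I_+$ |
| $(0,3)$ | $q_0$ | $\sqrt{(K+1)(K-3)}/K$ | $-I_-$ |
| $(1,2)$ | $e^\theta$ | $1$ | $-J_+$ |
| $(1,3),(2,3)$ | $q_1$ | $1/q_2$ | $J_-$ |

Using $q_1=(K-1)q_2^2$ in the first row, we find

$$I_\pm=\frac{K^4+K^{1/3}}{(K\mp1)^{13/6}(K\pm3)^{1/2}},\qquad I_-=0\ \text{ for }K<3,$$

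$$J_+=\frac{q_0^x+D-1}{p^{2/3}q_0^{5/3}}\quad\text{at }p=p_+=\frac{(K+1)^2}K,$$

$$J_-=\frac{2D+K^x+1}{p^{2/3}q_0^{5/3}}=\frac{q_0^x+D-[K/(K-1)]^x}{p^{2/3}q_0^{5/3}}\quad\text{at }p=p_-=\frac{K^2}{K-1}.$$

Thus

$$\operatorname{Re}M(1+i\xi)=\int_0^\infty(1-\cos\xi y)\,\nu(y)\,dy,\qquad \nu=I_+-I_--J_++J_-. \tag{A1}$$

Each of the four terms is $K^{4/3}[1+O(1/K)]$ at large $K$, so the separate substitutions need justification. Cut the integral at $e^\theta=L$. The upper limits of $K$ in the four rows are then $L+1/(L+1)$, $L+1+1/L$, $L$ and $L+1$.

Moving the first two limits to $L$ and $L+1$ changes $y$ by $O(L^{-2})$. Moving $L+1$ to $L$ then changes $y$ by $O(L^{-1})$, in the combination $J_--I_-=O(L^{1/3})$. Both errors are $O(L^{-2/3})$ and vanish in the limit.

Finally, $\nu\simeq y^{-13/6}$ as $y\to0$. The expansions in part d show that $\nu=O(K^{-5/3})$ at infinity.

***b. Comparison of second moments.*** Fix $\xi\ne0$. Put $y_*=\ln3$, $S(y)=(1-\cos\xi y)/y^2$ and $S_*=\sup_{y\ge y_*}S>0$. For $0<b\le y_*$,

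$$\int_0^b(1-\cos\xi y)\,dy\ge S_*b^3/3.$$

If $|\xi|b\le\pi$, this holds because $S$ decreases on $(0,\pi/|\xi|]$ and afterwards never exceeds $S(\pi/|\xi|)$. Otherwise the left side is at least $b(1-1/\pi)>2b/3$, while $S_*\le2/b^2$.

A nonnegative nonincreasing function on $(0,y_*)$ is a superposition of indicators of intervals $(0,b)$. Suppose that $\nu_0$ is such a function with $\nu\ge\nu_0$ for $y<y_*$. Suppose also that $\nu\ge-\nu_1$ for $y>y_*$, with $\nu_1\ge0$. Then

$$\operatorname{Re}M(1+i\xi)\ge S_*\Big[\int_0^{y_*}y^2\nu_0\,dy-\int_{y_*}^\infty y^2\nu_1\,dy\Big]. \tag{A2}$$

***c. The range $1<K<3$.*** The function
$$(g_{2+\lambda}-1)q_0^{-\lambda}=\sum_{j\ge1}\kappa_j^2\big[1-|\kappa_j/q_0|^\lambda\big]$$
is concave in $\lambda$. At $\lambda=1,2,3$ it equals $3+1/q_0$, $4+4/q_0$ and $5+5/q_0-2/q_0^3$. Interpolating and extrapolating to $\lambda=5/3$ gives

$$\frac{11}3+\frac3{q_0}\le\frac D{q_0^{5/3}}\le\frac{11}3+\frac{11}{3q_0}+\frac2{3q_0^3}. \tag{A3}$$

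Let $U_c(p)=p^{-2/3}[(p-1)^2+\frac{11}3+c/(p-1)]$. For $0\le c\le11/3$ it is convex and $U_c'(4)>0$, so it increases for $p\ge4$. By (A3),

$$J_+\le\overline J\equiv U_{11/3}(p_+),\qquad J_-\ge\underline J\equiv U_3(p_-)-\frac{[K/(K-1)]^x}{p_-^{2/3}(p_--1)^{5/3}}.$$

The bound $\overline J$ increases for $K\ge1$, and $\underline J$ increases for $K\ge2$. Their values, rounded in the safe direction, are:

| $K$ | 1.5 | 2 | 2.25 | 2.5 | 2.75 | 3 |
|---|---|---|---|---|---|---|
| $\overline J\le$ | 5.74 | 6.23 | 6.54 | 6.87 | 7.24 | 7.63 |
| $\underline J\ge$ | | 4.61 | 4.96 | 5.28 | 5.61 | |

Next write
$$I_+=2\cosh(11y/6)\,(1-e^{-y})^{-13/6}(K+3)^{-1/2}.$$
Its logarithm is convex in $y$, since $\frac{13}6(K-1)^{-2}>\frac32(K+3)^{-2}$. At $K=2$ we have $I_+>7.71$, and the logarithmic slope is negative. At $K=5/2$ we have $I_+>7.159$, and the slope lies between $0$ and $0.04$. Hence $I_+>7.71$ for $K\le2$, and $I_+>7.09$ for $2\le K\le3$.

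There are three subranges.

1. For $2\le K<3$, compare $\overline J$ at the right end of each table interval with $\underline J$ at its left end. This gives $J_+-J_-\le2.02$, so $\nu>5$.

2. For $3/2\le K\le2$ we have $p_-\le9/2$. The first form of $J_-$ and (A3) give
$$J_-\ge4.5^{-2/3}\big[\tfrac{22}3+\tfrac6{3.5}+(1.5^x+1)\,3.5^{-5/3}\big]>3.56.$$
Thus $\nu>7.71-6.23+3.56>5$.

3. For $K\le3/2$, use $(1-e^{-y})^{-1}\ge1/y+1/2$ and $(K+3)/4\le1+y/2$. These give
$$I_+\ge y^{-13/6}(1+5y/6)(1+121y^2/72).$$
The arithmetic–geometric mean inequality gives $1+5y/6\ge6(y/3750)^{1/6}>1.5\,y^{1/6}$. Hence $I_+\ge1.5/y^2+2.5$. Since $J_->0$, we get $\nu\ge1.5/y^2-3.3$, which exceeds 5 in this subrange.

Take $\nu_0=1.5/y^2-3.3$ for $K\le3/2$, and $\nu_0=5$ beyond. It is nonincreasing, and

$$\int_0^{y_*}y^2\nu_0\,dy>2.63. \tag{A4}$$

***d. The range $K>3$.*** Put $r=1/K<1/3$, $b=r^2/(1\pm r)$ and $\mu=1+b$. Substituting $D$ into the formulas of part a gives

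$$K^{-4/3}J_\pm=(1\pm r)^{2/3}\Big\{2\mu^2-\mu^{-5/3}\big[1+r^x+2r^x(1\pm r)^{-x}\big]\Big\}.$$

By Taylor's formula,

$$-\tfrac29b^2\le2\mu^2-\mu^{-5/3}-1-\tfrac{17}3b\le3b^3.$$

For the upper sign, $3b^3<\mu^{-5/3}r^x$, so $K^{-4/3}J_+\le(1+r)^{2/3}(1+\frac{17}3b)$. For the lower sign, $K^{-4/3}J_-$ falls below $(1-r)^{2/3}(1+\frac{17}3b)$ by at most

$$r^x\Big[\tfrac29r^{1/3}(1-r)^{-4/3}+1+2(1-r)^{-4/3}(1-r+r^2)^{-5/3}\Big]<6.5\,r^x.$$

The binomial series give
$$(1+r)^{2/3}-(1-r)^{2/3}\le\tfrac43r+0.11r^3,\qquad(1+r)^{-1/3}-(1-r)^{-1/3}\le-\tfrac23r.$$
Therefore

$$K^{-4/3}(J_+-J_-)\le\tfrac43r-3.66\,r^3+6.5\,r^x. \tag{A5}$$

For the other two terms, expand $(1+r)^{-13/6}(1-3r)^{-1/2}=\sum_nd_n(3r)^n$. Then

$$K^{-4/3}(I_--I_+)=2(1+r^x)\sum_{n\ \rm odd}d_n(3r)^n. \tag{A6}$$

Logarithmic differentiation gives

$$9(n+1)d_{n+1}=(6n-2)d_n+(3n+5)d_{n-1},\qquad d_0=1,\quad d_1=-\tfrac29.$$

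Thus $d_2=32/81$, $d_3=122/2187$, and $d_n>0$ for all $n\ge2$. Further, $d_5<0.1084$, $d_7<0.1056$ and $d_8<0.1028$.

By induction, $d_n\le0.31/\sqrt{n+1}$ for $n\ge7$. With $z=1/(n+1)\le1/9$, the induction step is
$$6-8z+(3+2z)(1-z)^{-1/2}\le9(1+z)^{-1/2}.$$
It follows from $(1-z)^{-1/2}\le1+z/2+z^2/2$ and $(1+z)^{-1/2}\ge1-z/2+z^2/3$.

The terms $n=1,3$ of (A6) contribute at most $-\frac43r+\frac{244}{81}r^3$. Adding (A5), and using $r^3\ge3^{2/3}r^x$ and $r^x<0.018$, we obtain

$$-\nu\le\nu_1\equiv K^{4/3}\Big[5.2\,r^x+2.036\sum_{n=5,7,\dots}d_n(3r)^n\Big].$$

Now
$$\int_{y_*}^\infty y^2e^{-\lambda y}dy=3^{-\lambda}T(\lambda),\qquad T(\lambda)=\frac{y_*^2}\lambda+\frac{2y_*}{\lambda^2}+\frac2{\lambda^3}.$$
We have $3^{-7/3}T(7/3)<0.0831$, $d_5T(11/3)<0.0578$ and $d_7T(17/3)<0.0309$.

For $\ell=n+1\ge10$, the quantity $\ell^2T(\ell-7/3)-1.21\ell$ decreases and is less than 8. By convexity, the remaining terms satisfy

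$$\sum_{n=9,11,\dots}d_nT(n-\tfrac43)\le\frac{0.31}2\int_9^\infty\big(1.21\,\ell^{-3/2}+8\,\ell^{-5/2}\big)d\ell<0.1557.$$

Altogether,

$$\int_{y_*}^\infty y^2\nu_1\,dy<5.2\cdot0.0831+2.036\cdot3^{4/3}\cdot0.2444<2.60. \tag{A7}$$

Equations (A2), (A4) and (A7) prove (12).

***e. Neighbouring lines.*** Since $\nu\simeq y^{-13/6}$ at small $y$, Eq. (A1) gives $\operatorname{Re}M(1+i\xi)\simeq c|\xi|^{7/6}$ at large $|\xi|$, with $c>0$.

Let $s=\sigma+i\xi$ with $\frac12\le\sigma\le\frac32$, and put $m_j=\min[1,(1+|\xi|)p^{-j}]$. Group waves 0 and 1 together, and waves 2 and 3 together. This gives

$$|\mathcal A|\le C\big(p^{11/3+\sigma}m_2+p^{5/3}m_1\big),\qquad |g_{2-s}+1|\le C\big(p^{2-\sigma}m_2+m_1\big).$$

Integration against $w\,d\theta\simeq p^{-13/3}dp$ yields $|M|\le C(1+|\xi|)^{7/6}$. By Cauchy's estimate, the same bound holds for $M'$ in a narrower strip. So for small $\delta$, the bound $\operatorname{Re}M\ge c'|\xi|^{7/6}$ persists at large $|\xi|$ throughout $|\sigma-1|\le\delta$.

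On compact sets of $\xi\ne0$, positivity persists by (12) and continuity. Near $s=1$ we have $\operatorname{Re}M'>0$. The zero there is therefore simple and isolated, and $\operatorname{Re}M$ is strictly positive just to the right of the line $\sigma=1$. This establishes the zero-free strip and (13), and completes the proof of (11).
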